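# Nonsmooth PDE-constrained optimisation at nearly the cost of one PDE solve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-loop methods make each iteration of PDE-constrained optimisation cheap, but they still sweep the finest mesh polynomially many times. We instead split the gradient into increments between successive meshes, and update an increment only when the control has moved far enough for it to matter.

With outer steps that change the control on one random cell, this solves linear elliptic control problems on a mesh of size $h$ with $N$ cells to expected objective error $O(h^2)$. The total cost is $O(N\log N)$ operations in three dimensions and $O(N\log^4N)$ in two. The bound is uniform over all pointwise control costs that confine the control to a fixed interval, including bang-bang, sparse, and integer controls. It needs no regularisation, growth condition, or structure of the solution.

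For general convex regularisers, the PDE work of forward-backward splitting is governed by the length of its path. Up to logarithms in a borderline case, it amounts to a bounded number of gradient evaluations for convex problems on bounded domains and, asymptotically, for nonconvex Kurdyka–Łojasiewicz problems. In the worst case, $O(1/\varepsilon)$ evaluations give an $\varepsilon$-critical point, and no deterministic method does better.

## 1 Introduction

Optimising over a PDE ought to cost little more than solving it. This has been the ambition of multigrid and one-shot optimisation since [21, 30]. Results of this kind are known for a fixed quadratic control cost [21], near nondegenerate minimisers [8], and, uniformly in the regularisation parameter, for linear-quadratic problems without inequality constraints [29]. Problems in sparse control, bang-bang control, and imaging are nonsmooth, and their curvature is small or absent. For them, the known worst-case iteration counts grow like a power of the accuracy.

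Dizon and Valkonen [14] lower the price of each iteration. They prove that one step of a state solver and one of an adjoint solver suffice per outer step, provided that these solvers obey *tracking inequalities*. Each such step still acts on the finest mesh. Their estimates [14, §5.3] give an $\varepsilon$-critical point after $O(\varepsilon^{-2})$ steps. Even for convex problems, acceleration [4] guarantees objective error $\varepsilon$ only after $O(\varepsilon^{-1/2})$ gradient evaluations. At the discretisation accuracy $\varepsilon=h^2$, with $N\simeq h^{-d}$ cells, this is $O(N^{1+1/d})$ operations.

*We bound the cost of the whole optimisation, and show when this polynomial overhead can be removed.*

**Problem setup.** On a Hilbert space $X$, we consider
$$
\min_{x\in X}\ \Phi(x):=F(x)+G(x),\qquad F=J\circ S. \tag{1.1}
$$
Here $S$ is the solution map of a PDE, $F$ is smooth but possibly nonconvex, and $G$ is nonsmooth. We access $\nabla F$ through a hierarchy of discretisations, and call the cost of this access the *PDE work*. All our error bounds refer to the problem with the exact PDE.

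**Contributions.** Section 2 constructs a multilevel estimate of $\nabla F$ from state and adjoint solvers of the type used in [14]. We then pair it with two outer methods. The main result is in Sections 4 and 5.1:

(a) For linear elliptic control with any pointwise control cost on a bounded interval, discretisation accuracy is reached in a *nearly linear total number of operations*. The constants do not depend on the control cost, which may even be nonconvex. To our knowledge, this is the first such worst-case bound, already for box constraints. For nonconvex semilinear problems, Pontryagin's condition is met to accuracy $\varepsilon=h^2$ at $O(1/\varepsilon)$ times this cost.

Section 3 treats arbitrary convex $G$:

(b) The PDE work of forward-backward splitting is controlled by the length of its path. Up to logarithms in a borderline case, it is a bounded multiple of one gradient evaluation at the target accuracy, both for convex problems on bounded domains and under the Kurdyka–Łojasiewicz property. This covers total variation regularised impedance tomography with finitely many pixels, from any starting point and without second-order growth (Section 5.3).

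(c) Without such assumptions, the equivalent of $O(1/\varepsilon)$ gradient evaluations suffices, and every deterministic method needs that many.

The guarantees in (a) hold in expectation. In (b) and (c), proximal maps are counted separately from the PDE work. The Kurdyka–Łojasiewicz bound is asymptotic for each fixed problem.

**Examples.** The following model problem shows the mechanism behind (a).

**Example 1.1.** Consider
$$
\min_{x,u}\ \tfrac12\|u-u_d\|_{L^2}^2+\int_\Omega g(x)\quad\text{subject to}\quad-\Delta u=x,\quad u\in H_0^1(\Omega).
$$
Here $g(v)$ may be $\frac\alpha2v^2+\beta|v|$ on $[-1,1]$ with any $\alpha,\beta\ge0$, or the indicator function of $\{0,1\}$. Let $p_\ell(x)$ be the discrete adjoint on the mesh of size $h_\ell$, with $p_{-1}=0$ and $h=h_n$. One iteration of our method reads
$$
\left\{\begin{aligned}
&\widetilde D_\ell\approx p_\ell(x)-p_{\ell-1}(x)\ \text{ for the levels $\ell$ that are due},&&\text{(state and adjoint steps)}\\
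&t:=\text{mean of }\textstyle\sum_{\ell\le n}\widetilde D_\ell\text{ on a random fine cell }T,&&\text{(gradient estimate)}\\
&x|_T\in\operatorname*{arg\,min}_v\ g(v)+tv.&&\text{(outer step)}
\end{aligned}\right.
$$
A change on one cell has a very small second-order effect, so no step length is needed. If the gradient is kept current, $N$ such iterations reduce the objective error by a fixed factor until it reaches $O(h^2)$. Level $\ell$ costs $h_\ell^{-d}$ and is due roughly $(h_\ell/h)^2$ times during these iterations. For $d\ge2$, the product is at most $h^{-d}$.

**Further related work.** Frozen fine-grid corrections go back to the full approximation scheme [10], and underlie MG/OPT [26] and recursive trust-region methods [20]. Multigrid efficiency with control constraints was observed numerically in [7]. Conditional gradient methods converge quickly on bang-bang problems under structural assumptions on the optimal adjoint [23]. Multilevel cost bounds for linearly convergent iterations appear in [31]. Recent work treats adaptive discretisation of nonsmooth problems [1] and one-shot methods with inequality constraints [17].

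Our level-wise accounting is related to multilevel Monte Carlo [18], gradient sliding [25], and variance reduction [15]. The last was combined with Kurdyka–Łojasiewicz inequalities in [16]. The outer step of Example 1.1 is a block-coordinate Frank–Wolfe step [24] of unit length, or a needle variation as in the method of successive approximations [13]. Randomisation is used for nonconvex separable costs in [6]. What we add is the coupling of these steps to the mesh hierarchy, which keeps the gradient current at polylogarithmic amortised cost per step.

**Notation and basic concepts.** Unmarked norms and inner products are those of $X$, and $\mathbb E$ denotes expectation. For convex $G$, we write $\partial\Phi=\nabla F+\partial G$. A point is $\varepsilon$-*critical* if $\operatorname{dist}(0,\partial\Phi(x))\le\varepsilon$. The letter $C$ denotes constants that are independent of the level, the iteration, and $G$.

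## 2 Differential estimation on a hierarchy of discretisations

Let $\mathcal C\supset\operatorname{dom}G$ be closed and convex, and let $F$ be differentiable on a neighbourhood of $\mathcal C$.

### 2.1 The hierarchy assumption

**Assumption 2.1.** There are maps $\Gamma_\ell:\mathcal C\to X$, accuracies $\delta_\ell=\delta_0q^\ell$ with $q\in(0,1)$, costs $c_\ell>0$, and a number $b\in(0,1]$ with the following properties. Write $\Gamma_{-1}=0$ and $D_\ell=\Gamma_\ell-\Gamma_{\ell-1}$. For all $\ell\ge0$ and $x,y\in\mathcal C$:

- (i) $\|\Gamma_\ell(x)-\nabla F(x)\|\le\delta_\ell$.
- (ii) $\|D_\ell(x)-D_\ell(y)\|\le\delta_\ell\|x-y\|$.
- (iii) For $0<\eta\le\delta_\ell$, a deterministic routine computes $D_\ell(x)$ within error $\eta$ with work at most $c_\ell(1+\log(\delta_\ell/\eta))$.
- (iv) $c_\ell\delta_\ell\le b\,c_{\ell+1}\delta_{\ell+1}$.

By (i) and (ii), $\nabla F=\sum_\ell D_\ell$ is Lipschitz on $\mathcal C$. We denote a Lipschitz factor by $L$.

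**Remark 2.2.** Condition (i) is an a priori error estimate, and (ii) is the same estimate for the linearised equations. Condition (iv) says that the error decays no faster than the reciprocal of the cost. For $\delta_\ell\simeq h_\ell^2$, $c_\ell\simeq h_\ell^{-d}$, and $h_\ell\simeq2^{-\ell}$, it holds with $b=2^{2-d}$. The maps $\Gamma_\ell$ need not be gradients.

### 2.2 Inner and adjoint algorithms

Condition (iii) follows by nested iteration from the tracking inequalities of [14, §3.1], used at a fixed control.

**Lemma 2.3.** Let the discrete states $u_\ell$ and adjoints $w_\ell$ at $x\in\mathcal C$ lie in nested subspaces of normed spaces. With $u_{-1}=w_{-1}=0$, assume
$$
\|u_\ell-u_{\ell-1}\|+\|w_\ell-w_{\ell-1}\|\le C\delta_\ell .
$$
Suppose that each level has a step $(u,w)\mapsto(u^+,w^+,\widetilde\Gamma)$ such that
$$
\begin{gathered}
\kappa\|u^+-u_\ell\|\le\|u-u_\ell\|,\qquad
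\kappa\|w^+-w_\ell\|\le\|w-w_\ell\|+\mu\|u^+-u_\ell\|,\\
\|\widetilde\Gamma-\Gamma_\ell(x)\|\le C(\|u^+-u_\ell\|+\|w^+-w_\ell\|),
\end{gathered}\tag{2.1}
$$
where $\kappa>1$, $\mu$, and $C$ do not depend on $\ell$ or $x$. Suppose that a step and a transfer from the previous level cost $O(N_\ell)$, where $N_{\ell+1}\ge2N_\ell$. Then Assumption 2.1(iii) holds with $c_\ell=CN_\ell$.

*Proof.* Put $e=A\|u-u_\ell\|+\|w-w_\ell\|$. One step multiplies $e$ by at most $\rho=\kappa^{-1}(1+\mu/(\kappa A))$. Fix $A$ so large that $\rho<1$.

If $e\le\delta_{\ell-1}$ on leaving level $\ell-1$, then $e\le C\delta_\ell$ on entering level $\ell$. A fixed number of steps restores $e\le\delta_\ell$. Starting from zero on level $0$, we therefore reach level $\ell$ with $O(N_\ell)$ work. Another $O(1+\log(\delta_\ell/\eta))$ steps on levels $\ell-1$ and $\ell$ give $\Gamma_{\ell-1}(x)$ and $\Gamma_\ell(x)$ within $\eta/2$. ∎

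### 2.3 Accuracy and cost of the differential estimate

Fix a finest level $n$. For $0\le\ell\le n$, write $j=n-\ell$ and define the weights and radii
$$
\omega_\ell=\frac1{2(n+1)}+\frac1{2(j+1)(j+2)},\qquad r_\ell=\omega_\ell^2q^{\,j}. \tag{2.2}
$$
Then $\sum_\ell\omega_\ell\le1$. For each level, we store an anchor $\xi_\ell\in\mathcal C$ and a vector $\widetilde D_\ell$ with
$$
\|\widetilde D_\ell-D_\ell(\xi_\ell)\|\le\omega_\ell\delta_n .
$$
To *refresh* a level is to move its anchor to the current iterate and recompute $\widetilde D_\ell$. Our estimate of the gradient is
$$
\widetilde{\nabla F}=\sum_{\ell=0}^n\widetilde D_\ell .
$$
Set $\Lambda_n=1$ if $b<1$, and $\Lambda_n=(n+1)^4$ if $b=1$.

**Lemma 2.4.** Under Assumption 2.1, for all $x\in\mathcal C$,
$$
\|\widetilde{\nabla F}-\nabla F(x)\|\le2\delta_n+\sum_{\ell=0}^n\|D_\ell(x)-D_\ell(\xi_\ell)\|. \tag{2.3}
$$
If each level is refreshed at most $1+\mathcal L/r_\ell$ times, then the PDE work is at most $Cc_n(1+\Lambda_n\mathcal L)$. Here $C$ depends only on $q$ and $b$.

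*Proof.* Since $\Gamma_n=\sum_{\ell\le n}D_\ell$, the bound (2.3) follows from (i) and $\sum_\ell\omega_\ell\le1$.

By (iv), $c_\ell\le(bq)^jc_n$. Moreover, $1+\log(\delta_\ell/(\omega_\ell\delta_n))\le C(j+1)$. The work is therefore at most
$$
Cc_n\sum_{j=0}^n(j+1)\bigl[(bq)^j+\mathcal L\,b^j\omega_{n-j}^{-2}\bigr].
$$
If $b<1$, use $\omega_{n-j}^{-2}\le4(j+2)^4$. If $b=1$, use $\omega_{n-j}^{-2}\le4(n+1)^2$. ∎

## 3 Forward-backward splitting with multilevel estimates

In this section, $G$ is proper, convex, and lower semicontinuous.

### 3.1 The method and its cost

**Algorithm 3.1.** Choose $0<\tau\le1/L$ and start from $x=x^0\in\operatorname{dom}G$. Stage $n=0,1,\ldots$ has finest level $n$. It first refreshes all levels, and then repeats:

1. Refresh every level with $\|x-\xi_\ell\|>r_\ell$.
2. Compute $y=\operatorname{prox}_{\tau G}(x-\tau\widetilde{\nabla F})$.
3. If $\|y-x\|>12\tau\delta_n$, accept the step and set $x:=y$. Otherwise output $y^n:=y$ and end the stage, leaving $x$ unchanged.

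Let $\mathcal L_n$ be the total length of the accepted steps in stage $n$, and let $W_n$ be the PDE work of stages $0,\ldots,n$.

Recall that $\Phi$ has the *Kurdyka–Łojasiewicz (KL) property* at $\bar x$ if there are $\nu>0$ and a concave continuous $\varphi:[0,\nu)\to[0,\infty)$, with $\varphi(0)=0$ and $\varphi'>0$ continuous on $(0,\nu)$, such that
$$
\varphi'(\Phi(x)-\Phi(\bar x))\operatorname{dist}(0,\partial\Phi(x))\ge1
$$
for all $x$ near $\bar x$ with $0<\Phi(x)-\Phi(\bar x)<\nu$.

**Theorem 3.2.** Suppose that Assumption 2.1 holds and that $\Delta:=\Phi(x^0)-\inf\Phi<\infty$. Then every stage ends, and $y^n$ is $27\delta_n$-critical. Stage $n$ evaluates at most $1+\mathcal L_n/(12\tau\delta_n)$ proximal maps, and
$$
W_n\le C\sum_{m=0}^nc_m(1+\Lambda_m\mathcal L_m). \tag{3.1}
$$
Moreover, with $C$ depending only on $q$ and $b$:

- (i) Always, $W_n\le Cc_n(1+\Lambda_n\Delta/\delta_n)$.
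- (ii) If $F$ is convex and $\operatorname{diam}\operatorname{dom}G\le R$, then $W_n\le Cc_n(1+\Lambda_nR)+Cc_0\Delta/\delta_0$.
- (iii) Suppose that the iterates have a strong cluster point $\bar x$ at which $\Phi$ has the KL property. Then they converge to $\bar x$, this point is critical, and $W_n\le c_n(C+o(\Lambda_n))$. For all large $n$, level $n$ has been evaluated exactly once when $y^n$ is output.

*Proof.* After step 1, (2.3) and $\delta_\ell r_\ell\le\omega_\ell\delta_n$ give $\|\widetilde{\nabla F}-\nabla F(x)\|\le3\delta_n$. Put $\sigma=\|y-x\|$. We have $(x-y)/\tau-\widetilde{\nabla F}\in\partial G(y)$. Together with the descent inequality for $F$, this yields
$$
\Phi(y)\le\Phi(x)-\frac{\sigma^2}{2\tau}+3\delta_n\sigma,\qquad
\operatorname{dist}(0,\partial\Phi(y))\le\frac{2\sigma}\tau+3\delta_n. \tag{3.2}
$$
The second inequality shows that $y^n$ is $27\delta_n$-critical. For an accepted step, $3\delta_n<\sigma/(4\tau)$, so
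$$
\Phi(x)-\Phi(y)\ge\frac{\sigma^2}{4\tau}\ge3\delta_n\sigma,\qquad
\operatorname{dist}(0,\partial\Phi(y))\le\frac{9\sigma}{4\tau}. \tag{3.3}
$$
Each accepted step is longer than $12\tau\delta_n$. Hence the stage ends, with the stated number of proximal maps. Between two refreshes of level $\ell$ in one stage, the iterate travels farther than $r_\ell$. Lemma 2.4 now gives (3.1). Note that $\sum_{m\le n}c_m\le c_n/(1-q)$.

(i) By (3.3), $\sum_m3\delta_m\mathcal L_m\le\Delta$. Insert this into (3.1), using that $c_m\Lambda_m/\delta_m$ increases with $m$.

(ii) Let $m\ge1$. The first trial of stage $m$ and the last trial of stage $m-1$ start from the same point. Their gradient estimates differ by at most $6\delta_{m-1}$. As the proximal map is nonexpansive, the first trial has $\sigma\le18\tau\delta_{m-1}$.

By (3.2) and convexity, this trial satisfies $\Phi(y)-\inf\Phi\le39R\delta_{m-1}$. If it is accepted, (3.3) bounds the length of the remaining steps of the stage by $13R/q$. Thus $\mathcal L_m\le14R/q$. Also $\mathcal L_0\le\Delta/(3\delta_0)$, and the claim follows from (3.1).

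(iii) We show that $\sum_m\mathcal L_m<\infty$ by the finite-length argument of [3]. This is clear if only finitely many steps are accepted. Otherwise, let $x^k$ be the accepted iterates and put $\sigma_k=\|x^{k+1}-x^k\|$.

By (3.3), $\sigma_k\to0$, and there are $v^k\in\partial G(x^k)$ with $v^k+\nabla F(x^k)\to0$. Along a subsequence converging to $\bar x$, the $v^k$ are bounded, and
$$
G(x^k)\le G(\bar x)+\langle v^k,x^k-\bar x\rangle .
$$
With lower semicontinuity, this shows that $\Phi(x^k)$ decreases strictly to $\Phi(\bar x)$.

Put $\varphi_k=\varphi(\Phi(x^k)-\Phi(\bar x))$. While the KL inequality applies at $x^k$, concavity and (3.3) give $\varphi_k-\varphi_{k+1}\ge\sigma_k^2/(9\sigma_{k-1})$. Therefore
$$
2\sigma_k\le\sigma_{k-1}+9(\varphi_k-\varphi_{k+1}).
$$
Summing from $k_0$ bounds the subsequent length by $\sigma_{k_0-1}+9\varphi_{k_0}$, for as long as the iterates stay in the KL neighbourhood. Choose $k_0$ so that both this number and $\|x^{k_0}-\bar x\|$ are small. By induction, the iterates never leave the neighbourhood, and the total length is finite.

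Thus the iterates and the $y^n$ converge to $\bar x$. This point is critical because the graph of $\partial\Phi$ is closed. Since $\mathcal L_m\to0$ and $c_m\le q^{n-m}c_n$, (3.1) gives the work bound. Finally, $r_n\ge1/16>\mathcal L_n$ for large $n$, so level $n$ is not refreshed again during stage $n$. ∎

### 3.2 A lower bound

The factor $\Delta/\delta_n$ in Theorem 3.2(i) is unavoidable. We use the chain function of [11], and hide its next link from the coarse levels by adapting the masking idea of [2].

**Theorem 3.3.** Fix $\delta_0$, $q$, $n\ge1$, and $\Delta>0$. Put $\varepsilon=\delta_n/433$ and $M=\lfloor\Delta/(12\varepsilon)\rfloor$. Let $X=\mathcal C=\ell^2$ and $G=0$. Consider a deterministic algorithm that makes a bounded number of queries $(x,\ell)\mapsto\Gamma_\ell(x)$, fewer than $M$ of them with $\ell\ge n$.

Then there is a problem satisfying Assumption 2.1(i)–(ii) and $F(0)-\inf F\le\Delta$ on which the output of the algorithm is not $\varepsilon$-critical.

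*Proof.* By [2, Lemma 2], there is a function $\Psi:\mathbb R^M\to\mathbb R$ with the following properties.

- $\Psi(0)-\inf\Psi\le12M$.
- $\nabla\Psi$ is $152$-Lipschitz, and $|\partial_i\Psi|\le23$ for all $i$.
- $\partial_i\Psi(z)=0$ for $i>i(z)+1$, where $i(z)$ is the largest index with $|z_i|>1/2$, or zero if there is none.
- $\|\nabla\Psi(z)\|>1$ whenever $z_M=0$.

Define a vector field $B$ by
$$
B_i(z)=\min\{1,\,2\max_{j\ge i}|z_j|\}\;\partial_i\Psi(z).
$$
Only the coordinate $i(z)+1$ of $\nabla\Psi(z)-B(z)$ can be nonzero. Every coordinate of this difference is bounded by $23$ and is $198$-Lipschitz. Hence $\nabla\Psi-B$ is bounded by $23$ and has Lipschitz factor at most $198\sqrt2<281$. In particular, $B$ is $433$-Lipschitz.

For orthonormal $e_1,\ldots,e_M\in X$, let $Uz=\sum_iz_ie_i$, and set
$$
F(x)=\varepsilon\Psi(U^*x),\qquad
\Gamma_\ell(x)=\begin{cases}\varepsilon UB(U^*x),&\ell<n,\\ \nabla F(x),&\ell\ge n.\end{cases}
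$$
The preceding bounds verify Assumption 2.1(i)–(ii) and $F(0)-\inf F\le\Delta$.

Call a query *fine* if $\ell\ge n$. At the $i$-th fine query, choose $e_i$ orthogonal to $e_1,\ldots,e_{i-1}$ and to all points queried so far, including the current one. When the algorithm stops, choose the remaining vectors orthogonal also to all queries and to the output.

If $z$ is supported on its first $i$ coordinates, then so is $B(z)$, while $\nabla\Psi(z)$ is supported on the first $i+1$. Each answer therefore involves only vectors already chosen, and the construction is consistent. The output is orthogonal to $e_M$, so $\|\nabla F\|>\varepsilon$ there. ∎

Suppose that a query on level $\ell$ costs $c_\ell$, that $c_{\ell+1}/c_\ell$ is bounded, and that $b<1$. Then Theorems 3.2 and 3.3 determine the worst-case deterministic PDE work up to a constant factor, for $\varepsilon$ small relative to $\Delta$. It is $\Theta(\Delta/\varepsilon)$ times the cost of one gradient of accuracy $\varepsilon$.

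## 4 Single-cell outer steps for pointwise control costs

If the control lives on the finest mesh, each proximal map already costs as much as a multigrid cycle. To bound *all* operations, we need cheaper outer steps.

### 4.1 The method

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. Put $X=L^2(\Omega)$ and $\mathcal C=\{x:|x|\le1\text{ a.e.}\}$. Let $\mathcal T_\ell$ be nested, shape-regular, quasi-uniform simplicial meshes, with $N_\ell=2^{d\ell}N_0$ cells and mesh size $h_\ell\simeq2^{-\ell}$. Write $P_\ell$ and $\Pi_\ell$ for the $L^2$-projections onto cellwise constant and cellwise affine functions, respectively.

We take
$$
G(x)=\int_\Omega g(x),
$$
where $g$ is proper and lower semicontinuous, with $\operatorname{dom}g\subset[-1,1]$. It need not be convex. The function
$$
\psi(t)=\min_v\{g(v)+tv\}
$$
is concave and $1$-Lipschitz. We denote a minimiser by $v(t)$, and count its evaluation and the drawing of a random cell as $O(1)$ operations.

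For $x\in\operatorname{dom}G$ and $p=\nabla F(x)$, define
$$
\operatorname{gap}(x)=\int_\Omega\bigl(g(x)+px-\psi(p)\bigr)\ge0 .
$$
It vanishes exactly when Pontryagin's pointwise minimum condition holds. If $F$ is convex on $\mathcal C$, then $\Phi(x)-\Phi(y)\le\langle p,x-y\rangle+G(x)-G(y)$ for all $y\in\operatorname{dom}G$. Hence, in that case,
$$
\Phi(x)-\inf\Phi\le\gamma\operatorname{gap}(x)\qquad(x\in\operatorname{dom}G) \tag{4.1}
$$
holds with $\gamma=1$.

**Assumption 4.1.** Assumption 2.1 holds with $c_\ell$ proportional to $N_\ell$. Moreover, for some $K$, all $\ell$, and all $x,y\in\mathcal C$:

- (i) $\|D_\ell(x)-D_\ell(y)\|\le\delta_\ell\|\Pi_\ell(x-y)\|$. The routine for $D_\ell(x)$ takes $\Pi_\ell x$ as input, and returns a function that is affine on the cells of $\mathcal T_\ell$.
- (ii) If $y-x$ is supported in one cell of $\mathcal T_\ell$, then $F(y)\le F(x)+\langle\nabla F(x),y-x\rangle+K\delta_\ell\|y-x\|^2$.
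- (iii) $\|\nabla F(x)\|_{H^2}\le K$ and $h_\ell^2\le K\delta_\ell$.

**Algorithm 4.2** ($E$ sweeps on level $n$). Put $N=N_n$ and $m_\ell=\lceil r_\ell N\rceil$. Start from $x^0\in\operatorname{dom}G$, constant on the cells of $\mathcal T_n$. For $k=0,\ldots,EN-1$:

1. Refresh every level $\ell\le n$ for which $m_\ell$ divides $k$.
2. Draw $T_k\in\mathcal T_n$ uniformly and independently, and compute the mean $t_k$ of $\widetilde{\nabla F}$ on $T_k$.
3. Set $x^{k+1}=v(t_k)$ on $T_k$, and $x^{k+1}=x^k$ elsewhere.

### 4.2 Accuracy of the differential estimate

One sweep can have $L^2$-length of order $\sqrt N$, so the argument of Section 3 is too crude here. The coarse levels, however, see only a slow drift and a small fluctuation.

**Lemma 4.3.** Under Assumption 4.1, the error $e^k=\widetilde{\nabla F}-\nabla F(x^k)$ after step 1 satisfies $\mathbb E\|e^k\|\le C\delta_n$.

*Proof.* Write $\mathbb E_i$ for the expectation conditional on $T_0,\ldots,T_{i-1}$. Let $v^i=v(P_n\widetilde{\nabla F})$ be the cellwise best response on iteration $i$. It does not depend on $T_i$, and
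$$
z^i:=x^{i+1}-x^i=1_{T_i}(v^i-x^i).
$$
Consequently,
$$
\|\mathbb E_iz^i\|=\|v^i-x^i\|/N\le C/N .
$$
The function $z^i$ is supported in one cell of $\mathcal T_\ell$. The inverse inequality on that cell gives
$$
\|\Pi_\ell z^i\|^2\le\|z^i\|_{L^1}\|\Pi_\ell z^i\|_{L^\infty}\le CN^{-1}N_\ell^{1/2}\|\Pi_\ell z^i\| .
$$
Thus $\|\Pi_\ell z^i\|^2\le CN_\ell/N^2$.

The difference $x^k-\xi_\ell$ is the sum of the $z^i$ over a deterministic range of at most $m_\ell-1<r_\ell N$ indices. The martingale differences $\Pi_\ell(z^i-\mathbb E_iz^i)$ are orthogonal in mean square. Therefore
$$
\mathbb E\|\Pi_\ell(x^k-\xi_\ell)\|\le Cr_\ell+C\sqrt{r_\ell N_\ell/N}.
$$
Assumption 2.1(iv) gives $N_\ell/N\le q^{n-\ell}$. By (2.2), the right-hand side is thus at most $C\omega_\ell q^{n-\ell}$. Assumption 4.1(i) now yields
$$
\mathbb E\|D_\ell(x^k)-D_\ell(\xi_\ell)\|\le C\omega_\ell\delta_n .
$$
Sum over $\ell$ and use (2.3). ∎

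### 4.3 Total complexity

**Theorem 4.4.** Suppose that Assumption 4.1 holds. Then Algorithm 4.2 takes at most $CEN_n(n+1+\Lambda_n)$ operations. With $\Delta=\Phi(x^0)-\inf\Phi$, it satisfies
$$
\frac1{EN}\sum_{k=0}^{EN-1}\mathbb E\operatorname{gap}(x^k)\le\frac\Delta E+C\delta_n. \tag{4.2}
$$

Suppose further that (4.1) holds for some $\gamma\ge1$. Run $E=\lceil\gamma\log(2/q)\rceil$ sweeps on each of the levels $0,\ldots,n$ in turn, starting from $x^0\equiv v(0)$ and passing on the last iterate. Then the output $x$ satisfies
$$
\mathbb E\,\Phi(x)-\inf\Phi\le C\gamma\delta_n, \tag{4.3}
$$
and the total number of operations is at most $C\gamma N_n(n+1+\Lambda_n)$. The constants $C$ do not depend on $g$.

*Proof.* **Cost.** We store the moments of $x^k$ against affine functions on every cell of every level. These represent all the $\Pi_\ell x^k$, and are initialised in $O(N)$ operations. An outer step changes them only on $T_k$ and its ancestors, at cost $O(n+1)$.

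The number $t_k$ is the sum of the values of $\widetilde D_0,\ldots,\widetilde D_n$ at the barycentre of $T_k$. It also costs $O(n+1)$. Level $\ell$ is refreshed at most $1+E/r_\ell$ times, so Lemma 2.4 bounds the remaining work.

**Descent.** Put $p=\nabla F(x^k)$, $\bar p=P_np$, and $\tilde p=P_n\widetilde{\nabla F}$. Pointwise,
$$
g(v^k)+\bar p\,v^k=\psi(\tilde p)+(\bar p-\tilde p)v^k\le\psi(\bar p)+2|\bar p-\tilde p| .
$$
Both $x^k$ and $v^k$ are cellwise constant. Assumption 4.1(ii) therefore gives
$$
\Phi(x^{k+1})-\Phi(x^k)\le\int_{T_k}\bigl(\psi(\bar p)-g(x^k)-p\,x^k+2|\bar p-\tilde p|+4K\delta_n\bigr).
$$
By Lemma A.1 and Assumption 4.1(iii), $\int_\Omega\psi(\bar p)\le\int_\Omega\psi(p)+C\delta_n$. Also $\|\bar p-\tilde p\|_{L^1}\le C\|e^k\|$. Averaging over $T_k$ and using Lemma 4.3, we obtain
$$
\mathbb E\,\Phi(x^{k+1})\le\mathbb E\,\Phi(x^k)-\frac1N\bigl(\mathbb E\operatorname{gap}(x^k)-C\delta_n\bigr). \tag{4.4}
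$$
Summation proves (4.2).

**Nested iteration.** Under (4.1), the inequality (4.4) multiplies the expected objective error by at most $1-1/(\gamma N)$, and adds at most $C\delta_n/N$. Let $A_m$ be the expected error after level $m$, with $A_{-1}=\Delta$. Conditioning on the starting point of that level, we get
$$
A_m\le e^{-E/\gamma}A_{m-1}+C\gamma\delta_m\le\tfrac q2A_{m-1}+C\gamma\delta_m .
$$
Hence $A_n\le q^n\Delta+2C\gamma\delta_n$. Finally, $x^0\equiv v(0)$ minimises $G$. Therefore $\Delta\le\sup_{\mathcal C}F-\inf_{\mathcal C}F$, which is finite and independent of $g$. This proves (4.3), and the costs of the levels sum geometrically. ∎

## 5 Application examples

We use continuous piecewise affine finite elements. As usual, an element integral involving the data or the nonlinearity counts as $O(1)$ operations.

### 5.1 Elliptic control

**Problem formulation.** In the setting of Section 4, let $\Omega$ be convex and $u_d\in L^2(\Omega)$. Let $f\in C^3(\mathbb R)$ satisfy $0\le f'\le\lambda$, with $f''$ and $f'''$ bounded. Define
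$$
F(x)=\tfrac12\|u-u_d\|^2,\qquad\text{where}\quad-\Delta u+f(u)=x,\quad u\in H_0^1(\Omega). \tag{5.1}
$$

**Theorem 5.1.** Write $h=h_n$ and $N=N_n\ge2$. Let $\mathcal W=N\log N$ if $d=3$, and $\mathcal W=N\log^4N$ if $d=2$. There is a constant $C$ such that, for every proper lower semicontinuous $g$ with $\operatorname{dom}g\subset[-1,1]$:

- (i) If $F$ is convex on $\mathcal C$, in particular if $f=0$, then the nested form of Algorithm 4.2 uses at most $C\mathcal W$ operations and returns $x\in\operatorname{dom}G$ with
$$
\mathbb E\,\Phi(x)-\inf\Phi\le Ch^2 .
$$
- (ii) In general, $\lceil h^{-2}\rceil$ sweeps from $x^0\equiv v(0)$ use at most $Ch^{-2}\mathcal W$ operations. A uniformly chosen iterate $x$ satisfies $\mathbb E\operatorname{gap}(x)\le Ch^2$.

*Proof.* We verify Assumption 4.1 with $\delta_\ell=C4^{-\ell}$ and $b=2^{2-d}$. Both claims then follow from Theorem 4.4.

**Linear estimates.** For measurable $0\le a\le\lambda$, let $R_a$ be the Dirichlet solution operator of $-\Delta+a$, and let $R_{a,\ell}$ be its Galerkin approximation on $\mathcal T_\ell$. Regularity on convex domains and the Aubin–Nitsche estimate [9, Chapter II] give, uniformly in $a$,
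$$
\|R_ay\|_{H^2}\le C\|y\|,\qquad\|(R_a-R_{a,\ell})y\|\le Ch_\ell^2\|y\|. \tag{5.2}
$$
Since $d\le3$, both operators are uniformly bounded from $L^2$ to $L^\infty$. For $R_{a,\ell}$, this follows by comparison with the nodal interpolant and an inverse inequality. By symmetry, also $\|R_ay\|\le C\|y\|_{L^1}$. The identity
$$
(R_{a,\ell}-R_{a',\ell})y=R_{a,\ell}\bigl((a'-a)R_{a',\ell}y\bigr)
$$
now yields
$$
\|R_ay-R_{a',\ell}y'\|\le C(h_\ell^2+\|a-a'\|)\|y\|+C\|y-y'\|. \tag{5.3}
$$

**States and adjoints.** We work on the ball $\mathcal B=\{\|x\|\le|\Omega|^{1/2}\}$, which contains $\mathcal C$ and $\Pi_\ell\mathcal C$. The energy estimate bounds the state $u$ in $L^2$. Let $u_\ell$ be the Galerkin state, and put
$$
\hat a=\int_0^1f'(u_\ell+t(u-u_\ell))\,dt .
$$
Then $r:=f(u)-\hat au=f(u_\ell)-\hat au_\ell$. Thus $u=R_{\hat a}(x-r)$ and $u_\ell=R_{\hat a,\ell}(x-r)$, so (5.2) gives $\|u-u_\ell\|\le Ch_\ell^2$.

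Put $a=f'(u)$ and $a_\ell=f'(u_\ell)$. The gradient and its approximation are
$$
\nabla F(x)=p=R_a(u-u_d),\qquad\Gamma_\ell(x):=p_\ell=R_{a_\ell,\ell}(u_\ell-u_d).
$$
By (5.3), $\|p-p_\ell\|\le Ch_\ell^2$. Moreover, $p$ is bounded in $H^2$, and $p_\ell$ in $L^\infty$. This proves Assumptions 2.1(i) and 4.1(iii).

**Linearisations.** By the implicit function theorem, the derivatives in a direction $z\in L^2$ are
$$
\dot u=R_az,\qquad\dot p=R_a\bigl((1-f''(u)p)\dot u\bigr),
$$
with analogous discrete formulas. We have $\|\dot u\|_{L^\infty}\le C\|z\|$ and, by (5.3), $\|\dot u-\dot u_\ell\|\le Ch_\ell^2\|z\|$. The functions $f''(u)p$ and $f''(u_\ell)p_\ell$ are uniformly bounded, and differ by $O(h_\ell^2)$ in $L^2$. Another use of (5.3) gives
$$
\|\dot p-\dot p_\ell\|\le Ch_\ell^2\|z\| .
$$
Integrating along segments shows that $D_\ell$ is $Ch_\ell^2$-Lipschitz on $\mathcal B$. For $\ell=0$, we also use $\|\dot p\|\le C\|z\|$. The Galerkin equations on levels $\ell-1$ and $\ell$ see only $\Pi_\ell x$, so $D_\ell(x)=D_\ell(\Pi_\ell x)$. This proves the inequalities in Assumptions 2.1(ii) and 4.1(i).

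If $z$ is supported in a cell $T\in\mathcal T_\ell$, then
$$
F''(x)[z,z]=\int_\Omega(1-f''(u)p)\dot u^2\le C\|z\|_{L^1}^2\le C|T|\,\|z\|^2\le Ch_\ell^2\|z\|^2 .
$$
Taylor's formula gives Assumption 4.1(ii).

**Inner and adjoint steps.** On a convex domain, the multigrid W-cycle for $-\Delta+\lambda$, with sufficiently many smoothing steps, contracts in $L^2$ at a level-independent rate and costs $O(N_\ell)$ [9, Chapter V]. Let $\mathcal M(y,u)$ be the result of a fixed number of cycles for $R_{\lambda,\ell}y$, started at $u$, and let $\rho$ be the resulting contraction factor.

Put $\theta=\lambda/(\lambda+\lambda_1)<1$, where $\lambda_1$ is the first Dirichlet eigenvalue. Choose the number of cycles so that $\theta+2\rho<1$. For finite element functions $u$ and $w$, define
$$
u^+=\mathcal M(x+\lambda u-f(u),u),\qquad
w^+=\mathcal M\bigl(u^+-u_d+(\lambda-f'(u^+))w,\,w\bigr),\qquad\widetilde\Gamma=w^+ .
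$$
The map $t\mapsto\lambda t-f(t)$ is $\lambda$-Lipschitz, $\|R_{\lambda,\ell}\|\le1/(\lambda+\lambda_1)$, and $p_\ell$ is bounded in $L^\infty$. Hence
$$
\|u^+-u_\ell\|\le(\theta+2\rho)\|u-u_\ell\|,\qquad
\|w^+-p_\ell\|\le(\theta+2\rho)\|w-p_\ell\|+C\|u^+-u_\ell\| .
$$
These give (2.1). The states and adjoints on consecutive levels differ by $O(h_\ell^2)$, so Lemma 2.3 applies. The resulting routine needs only $\Pi_\ell x$ and returns a finite element function. Finally, Assumption 2.1(iv) holds with $b=2^{2-d}$. ∎

In case (i), Markov's inequality gives error at most $2Ch^2$ with probability at least $1/2$. The objective can be evaluated to accuracy $O(h^2)$ with one further state solve. The best of $r$ independent runs therefore has error $O(h^2)$ with probability at least $1-2^{-r}$.

### 5.2 The obstacle problem in three dimensions

The same method solves a classical nonsmooth inner problem. Multigrid methods for it are surveyed in [19]. For graph Laplacians, a nearly linear algorithm of a different kind is given in [12]. We need no sign condition on the stiffness matrix.

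**Problem formulation.** Let $\Omega\subset\mathbb R^3$ be a convex polyhedron and $y\in L^\infty$. Let $\chi\in H^2$ satisfy $\Delta\chi\in L^\infty$ and $\chi\le0$ on $\partial\Omega$. Let $\bar u$ minimise $\frac12\|\nabla u\|^2-\langle y,u\rangle$ over $u\in H_0^1$ with $u\ge\chi$.

**Corollary 5.2.** In $O(N\log N)$ operations, one can compute a finite element function $u_h$ with $\mathbb E\|u_h-\bar u\|_{H^1}^2\le Ch^2$.

*Proof.* Put $\bar x=-\Delta\bar u-y$. The Lewy–Stampacchia inequality and complementarity [28] state that
$$
0\le\bar x\le\|\Delta\chi+y\|_{L^\infty},\qquad\bar x(\bar u-\chi)=0 .
$$
Rescale so that this upper bound is at most one. Let $g$ be the indicator function of $[0,1]$, and put
$$
F(x)=\tfrac12\langle x+y,R_0(x+y)\rangle-\langle\chi,x\rangle .
$$
For $0\le x\le1$, complementarity gives
$$
\Phi(x)-\Phi(\bar x)=\langle\bar u-\chi,x\rangle+\tfrac12\|\nabla(R_0(x+y)-\bar u)\|^2, \tag{5.4}
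$$
where the first term is nonnegative.

Take $\Gamma_\ell(x)=R_{0,\ell}(x+y)-I_\ell\chi$, where $I_\ell$ is nodal interpolation. Assumption 2.1 and Assumption 4.1(i), (iii) follow from (5.2) and from Lemma 2.3 applied to the W-cycle, with no adjoint variable. For $z$ supported in one cell, the Sobolev and Hölder inequalities give
$$
\langle z,R_0z\rangle\le C\|z\|_{L^{6/5}}^2\le Ch_\ell^2\|z\|^2 .
$$
This is Assumption 4.1(ii).

Theorem 4.4 bounds the expectation of (5.4) by $Ch^2$. A final full multigrid solve approximates $R_0(x+y)$ within $O(h)$ in $H^1$. ∎

### 5.3 Electrical impedance tomography

**Problem formulation.** We take the electrode model of [14, §8.1] on a Lipschitz polygon $\Omega\subset\mathbb R^2$, with uniformly refined meshes. The electrodes $\mathcal E_i$ are unions of boundary edges of $\mathcal T_0$, with contact impedances $\zeta_i>0$. The conductivity $z$ is constant on finitely many fixed pixels, each a union of cells of $\mathcal T_0$. Its values lie in $[\underline z,\overline z]\subset(0,\infty)$. Thus $X$ is finite-dimensional, and $\mathcal C$ is a box.

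On $H^1(\Omega)$, define
$$
B_z(u,v)=\int_\Omega z\nabla u\cdot\nabla v+\sum_i\frac1{\zeta_i}\int_{\mathcal E_i}uv,\qquad
l_i(v)=\frac1{\zeta_i}\int_{\mathcal E_i}v .
$$
Let $u^i$ solve $B_z(u^i,\cdot)=l_i$. For prescribed electrode potentials, the currents are affine functions of the numbers $l_i(u^j)$. The least-squares misfit $F$ is therefore a quadratic polynomial in these numbers. Let $G$ be a nonnegative multiple of the total variation, plus the indicator function of $\mathcal C$.

**Corollary 5.3.** There is $s\in(0,1/2)$ for which Assumption 2.1 holds with $\delta_\ell\simeq h_\ell^{2s}$. From any admissible starting point, Algorithm 3.1 then converges to a critical point. It produces an $O(h_n^{2s})$-critical point with $O(N_n\log N_n)$ PDE work and $o(N_n)$ proximal maps in the fixed space $X$.

*Proof.* **Regularity.** Indicator functions of polygons are multipliers on $H^t(\Omega)$ for $0\le t<1/2$. For uniformly elliptic coefficients with this property, the Neumann operator $-\operatorname{div}(z\nabla\cdot)+1$ is an isomorphism $H^{1+t}\to(H^{1-t})^*$ for all sufficiently small $t>0$ [22].

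The operator of $B_z$ is a compact perturbation of it, and is injective by coercivity. It is therefore also an isomorphism, and it depends affinely on $z$. Use a Neumann series near each $z\in\mathcal C$ and pass to a finite subcover. This gives $s\in(0,1/2)$ and a complex neighbourhood of $\mathcal C$ on which the $u^i$ are bounded in $H^{1+s}$ and $B_z$ is uniformly coercive.

**Discretisation.** On this neighbourhood, Céa's lemma and Galerkin orthogonality give
$$
l_i(u^j-u^j_\ell)=B_z(u^i-u^i_\ell,\,u^j-u^j_\ell)=O(h_\ell^{2s}).
$$
Hence $F$ and its Galerkin approximation $F_\ell$ are bounded holomorphic functions that differ by $O(h_\ell^{2s})$. Cauchy's estimates give the same bound on $\mathcal C$ for the differences of their first and second derivatives. This proves Assumption 2.1(i)–(ii) for $\Gamma_\ell=\nabla F_\ell$.

**Cost.** The derivative of $l_i(u^j_\ell)$ with respect to a pixel value is the integral of $-\nabla u^i_\ell\cdot\nabla u^j_\ell$ over that pixel. So $H^1$-errors $O(\eta)$ in the discrete states cause an error $O(\eta)$ in $\Gamma_\ell$. The BPX preconditioner costs $O(N_\ell)$ per application and gives a uniformly bounded condition number [27]. Preconditioned Richardson iteration thus proves Assumption 2.1(iii) with $c_\ell=C(\ell+1)N_\ell$. Condition (iv) holds with $b=4^{s-1}<1$.

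**Convergence.** The function $F$ is analytic, and $G$ is semialgebraic and continuous on its compact domain. Hence $\Phi$ is subanalytic and continuous on its closed domain, and so has the KL property [5]. The iterates have a cluster point by compactness, and Theorem 3.2(iii) applies. Since $\mathcal L_m\to0$, the number of proximal maps is $o(1/\delta_n)=o(N_n)$. ∎

## Appendix A. Cell averages under concave functions

The following estimate replaces the usual structural assumptions on the switching set. Its proof uses the integration by parts familiar from Kato's inequality.

**Lemma A.1.** On the meshes of Section 4, for every concave $1$-Lipschitz $\psi:\mathbb R\to\mathbb R$ and every $p\in H^2(\Omega)$,
$$
\int_\Omega\bigl(\psi(P_np)-\psi(p)\bigr)\le Ch_n^2\|p\|_{H^2},
$$
where $C$ does not depend on $\psi$.

*Proof.* Write $h=h_n$, $P=P_n$, and $\phi=-\psi$. By mollification, we may assume that $\phi$ is smooth. Let $\pi$ be the nodal interpolant of $p$. Since $\|p-\pi\|_{L^1}\le Ch^2\|p\|_{H^2}$ and $P$ is an $L^1$-contraction, it suffices to bound $\int_\Omega(\phi(\pi)-\phi(P\pi))$.

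Put $w=\phi'(\pi)$. This function is continuous, and $|w|\le1$. On a cell $T$, the function $\pi-P\pi$ has mean zero and is bounded by $h|\nabla\pi|$. Convexity and the $L^1$ Poincaré inequality give
$$
\int_T\bigl(\phi(\pi)-\phi(P\pi)\bigr)\le\int_T(w-Pw)(\pi-P\pi)\le Ch^2\int_T|\nabla w||\nabla\pi| .
$$
As $\phi''\ge0$, the last integrand equals $\nabla w\cdot\nabla\pi$. As $\pi$ is affine on $T$, its integral equals $\int_{\partial T}w\,\partial_\nu\pi$.

Now split $\pi=p+(\pi-p)$ and sum over the cells. The contributions of $p$ cancel on interior faces, and those on $\partial\Omega$ are at most $C\|p\|_{H^2}$. By the scaled trace inequality and the interpolation estimate, the remaining terms are at most
$$
\sum_T\|\nabla(\pi-p)\|_{L^1(\partial T)}\le C\bigl(h^{-1}\|\nabla(\pi-p)\|_{L^1}+\|\nabla^2p\|_{L^1}\bigr)\le C\|p\|_{H^2}.
$$
This proves the claim. ∎

## References

1. H. Antil, R. J. Baraldi, R. Khandelwal, and D. P. Kouri, An online adaptive finite-element method for nonsmooth PDE-constrained optimization, arXiv:2604.24065, 2026.
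2. Y. Arjevani, Y. Carmon, J. C. Duchi, D. J. Foster, N. Srebro, and B. Woodworth, Lower bounds for non-convex stochastic optimization, *Math. Program.* 199 (2023).
3. H. Attouch, J. Bolte, and B. F. Svaiter, Convergence of descent methods for semi-algebraic and tame problems, *Math. Program.* 137 (2013).
4. A. Beck and M. Teboulle, A fast iterative shrinkage-thresholding algorithm for linear inverse problems, *SIAM J. Imaging Sci.* 2 (2009).
5. J. Bolte, A. Daniilidis, and A. Lewis, The Łojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems, *SIAM J. Optim.* 17 (2007).
6. J. F. Bonnans, K. Liu, N. Oudjane, L. Pfeiffer, and C. Wan, Large-scale nonconvex optimization: randomization, gap estimation, and numerical resolution, *SIAM J. Optim.* 33 (2023).
7. A. Borzì and K. Kunisch, A multigrid scheme for elliptic constrained optimal control problems, *Comput. Optim. Appl.* 31 (2005).
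8. T. Bosse, L. Lehmann, and A. Griewank, Adaptive sequencing of primal, dual, and design steps in simulation based optimization, *Comput. Optim. Appl.* 57 (2014).
9. D. Braess, *Finite Elements*, 3rd edition, Cambridge University Press, 2007.
10. A. Brandt, Multi-level adaptive solutions to boundary-value problems, *Math. Comp.* 31 (1977).
11. Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford, Lower bounds for finding stationary points I, *Math. Program.* 184 (2020).
12. L. Chen, R. Peng, and D. Wang, 2-norm flow diffusion in near-linear time, *FOCS*, 2021.
13. F. L. Chernousko and A. A. Lyubushin, Method of successive approximations for solution of optimal control problems, *Optimal Control Appl. Methods* 3 (1982).
14. N. Dizon and T. Valkonen, Differential estimates for fast first-order multilevel nonconvex optimisation, arXiv:2412.01481, 2024, revised 2026.
15. C. Fang, C. J. Li, Z. Lin, and T. Zhang, SPIDER: near-optimal non-convex optimization via stochastic path-integrated differential estimator, *NeurIPS*, 2018.
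16. I. Fatkhullin, J. Etesami, N. He, and N. Kiyavash, Sharp analysis of stochastic optimization under global Kurdyka–Łojasiewicz inequality, *NeurIPS*, 2022.
17. L. Fischer, N. R. Gauger, and L. Kusch, One-shot optimization with additional inequality constraints, arXiv:2606.02925, 2026.
18. M. B. Giles, Multilevel Monte Carlo path simulation, *Oper. Res.* 56 (2008).
19. C. Gräser and R. Kornhuber, Multigrid methods for obstacle problems, *J. Comput. Math.* 27 (2009).
20. S. Gratton, A. Sartenaer, and Ph. L. Toint, Recursive trust-region methods for multiscale nonlinear optimization, *SIAM J. Optim.* 19 (2008).
21. W. Hackbusch, Fast solution of elliptic control problems, *J. Optim. Theory Appl.* 31 (1980).
22. R. Haller-Dintelmann, H. Meinlschmidt, and W. Wollner, Higher regularity for solutions to elliptic systems in divergence form subject to mixed boundary conditions, *Ann. Mat. Pura Appl.* 198 (2019).
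23. K. Kunisch and D. Walter, On fast convergence rates for generalized conditional gradient methods with backtracking stepsize, *Numer. Algebra Control Optim.* 14 (2024).
24. S. Lacoste-Julien, M. Jaggi, M. Schmidt, and P. Pletscher, Block-coordinate Frank–Wolfe optimization for structural SVMs, *ICML*, 2013.
25. G. Lan, Gradient sliding for composite optimization, *Math. Program.* 159 (2016).
26. S. G. Nash, A multigrid approach to discretized optimization problems, *Optim. Methods Softw.* 14 (2000).
27. P. Oswald, *Multilevel Finite Element Approximation*, Teubner, 1994.
28. J.-F. Rodrigues, *Obstacle Problems in Mathematical Physics*, North-Holland, 1987.
29. J. Schöberl, R. Simon, and W. Zulehner, A robust multigrid method for elliptic optimal control problems, *SIAM J. Numer. Anal.* 49 (2011).
30. S. Ta'asan, "One shot" methods for optimal control of distributed parameter systems I: finite dimensional control, ICASE Report 91-2, 1991.
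31. S. Weissmann, A. Wilson, and J. Zech, Multilevel optimization for inverse problems, *COLT*, 2022.
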